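\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Distances of covers of bivariate bicycle codes]{Distances of covers of\\ bivariate bicycle codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symons, Rajput and Browne conjectured that the distance $d_h$ of an $h$-fold
cover of a bivariate bicycle code of distance $d$ always satisfies
$d\le d_h\le hd$. We show that both inequalities are false, and by arbitrarily
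large factors, for connected codes defined by two trinomials. The lower bound
fails for every $h\ge2$. The upper bound, which is known for odd $h$, fails for
every even $h$, even when the cover encodes the same number of qubits as the
base.

Our examples include a tower of two double covers which violates each
inequality in turn, and a code of length $384$ and distance at least $8$ with a
triple cover of distance at most $6$.
\end{abstract}

\maketitle

\section{Introduction}

A bivariate bicycle code is specified by a group $G=\ZZ_l\times\ZZ_m$ and two
elements $A,B$ of the group algebra $\FF_2[G]$. It is the CSS code on $n=2lm$
qubits with check matrices $H_X=(A\ B)$ and $H_Z=(B^T\ A^T)$. Its logical
$Z$-operators are the pairs $(u,v)$ of elements of $\FF_2[G]$ which satisfy
$Au=Bv$ and are not multiples of $(B,A)$, and its distance $d$ is the least
number of terms in such a pair.

These codes belong to the family of two-block codes of \cite{KP,LP}. They have
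attracted a great deal of attention since Bravyi, Cross, Gambetta, Maslov, Rall
and Yoder \cite{B+} showed that short examples in which $A$ and $B$ are
trinomials make efficient quantum memories. The number $k$ of encoded qubits can
be read off from the ideal generated by $A$ and $B$. The distance is much harder
to control, and good examples have mostly been found by computer search.

Coverings offer a way to organise such searches. A lift of $A$ and $B$ to a
larger group defines a longer code whose Tanner graph covers the original one.
For instance, the $[[144,12,12]]$ code of \cite{B+} is a double cover of the
$[[72,12,6]]$ code. Gu\'emard \cite{G} developed a theory of lifts for arbitrary
CSS codes, and Gu\'emard and Z\'emor \cite{GZ} used the transfer homomorphism to
compare the logical operators of a code with those of its lifts. Symons, Rajput
and Browne \cite{SRB} made a systematic study of covers of bivariate bicycle
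codes. Writing $k_h$ and $d_h$ for the parameters of an $h$-fold cover, they
proved that $d_h\le hd$ when $h$ is odd, and that $d\le d_h$ when $h$ is odd and
$k_h=k$. On the strength of their computations they conjectured
\cite[Section~4.3]{SRB} that every $h$-fold cover satisfies
\begin{equation}\label{eq:conj}
d\le d_h\le hd.
\end{equation}
The covering construction has since been extended to other two-block codes
\cite{ATB} and to lifted product codes \cite{HL}, and the semisimple case has
been analysed in \cite{SCM}. As far as we know, neither inequality
in~\eqref{eq:conj} has previously been decided.

\medskip

In this paper we show that both are false, and that no constant factor repairs
either of them. Our method is to treat a whole tower of covers at once. The
light logical operators of all the codes in the tower come from a single module
defined over an infinite abelian group. We compute this module, and then
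determine which of its elements survive at each finite level. The description
of translation-invariant codes by modules over Laurent polynomial rings is due
to Haah \cite{H}, and the use of Frobenius powers to produce sparse operators is
familiar from fractal codes \cite{H,Y}.

In Section~\ref{sec:covers} we fix conventions, state the main result
(Theorem~\ref{thm:main}), and prove the lemma which lifts light operators to an
infinite group.

Section~\ref{sec:even} deals with covers of even degree. For each odd $s\ge3$ we
give one pair of trinomials and a tower of two double covers whose distances
are, in order, at most $3^s+1$, at least $\frac23(4^s-1)$, and at most
$2(3^s+1)$ (Theorem~\ref{thm:even}). The bottom code has a light logical
operator whose transfer is a stabiliser in the middle code, but becomes logical
again in the top code. The main work is to prove that every logical operator of
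the middle code is heavy.

In Section~\ref{sec:odd} we show that for every odd $h\ge3$ there are trinomial
codes with distance at least of order $\sqrt n$ whose $h$-fold covers have
distance at most $6$ (Theorem~\ref{thm:odd}). Such covers necessarily have
$k_h>k$. In Section~\ref{sec:dimension} we allow the six terms of $A$ and $B$ to
be divided as two and four, and show that for even $h$ the assumption $k_h=k$
does not rescue the lower bound (Theorem~\ref{thm:24}). It follows that none of
the hypotheses in the distance bounds of \cite{SRB} can be removed. We finish
with two numerical examples in Section~\ref{sec:examples}. None of the proofs
relies on a computer.

\section{Covers of bivariate bicycle codes}\label{sec:covers}

We write $\FF$ for the field with two elements, and we write abelian groups
multiplicatively. If $\Gamma$ is an abelian group and $u\in\FF[\Gamma]$, the
\emph{terms} of $u$ are the group elements with nonzero coefficient, and the
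\emph{weight} $|u|$ is the number of terms. We put $|(u,v)|=|u|+|v|$. We use the
same letter for an element of $\FF[\Gamma]$ and its image in a quotient ring.

\begin{dfn}
Fix $A,B\in\FF[\Gamma]$. A \emph{cycle} over $\Gamma$ is a pair
$(u,v)\in\FF[\Gamma]^2$ such that $Au=Bv$. A \emph{boundary} is a cycle of the
form $(Br,Ar)$ with $r\in\FF[\Gamma]$. A cycle which is not a boundary is
\emph{logical}. We write $H(\Gamma)$ for the $\FF[\Gamma]$-module of cycles
modulo boundaries.
\end{dfn}

When $G=\ZZ_l\times\ZZ_m$, with standard generators $x$ and $y$, the code defined
by $A$ and $B$ is denoted $Q(A,B,l,m)$. The matrices $H_X$ and $H_Z$ both have
rank equal to the dimension of the ideal $(A,B)$, so
\begin{equation}\label{eq:k}
k=\dim H(G)=2\dim\FF[G]/(A,B).
\end{equation}
Exchanging $u$ and $v$ and inverting all group elements is a weight-preserving
bijection between logical $Z$-operators and logical $X$-operators. Hence the
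distance $d$ is the least weight of a logical cycle (compare
\cite[Lemma~1]{B+}).

We say that the code has \emph{type} $(|A|,|B|)$. Its checks have weight
$|A|+|B|$, and the codes of \cite{B+} have type $(3,3)$. We say that the code is
\emph{connected} if $G$ is generated by the quotients of two terms of $A$
together with the quotients of two terms of $B$. In this case its Tanner graph
is connected, because any two $X$-checks are joined by a path.

\begin{dfn}[{\cite[Section~3]{SRB}}]
Suppose that $l$ divides $\tilde l$ and $m$ divides $\tilde m$, and let
$h=\tilde l\tilde m/lm$. The code $Q(\tilde A,\tilde B,\tilde l,\tilde m)$ is an
\emph{$h$-cover} of $Q(A,B,l,m)$ if the quotient map
$\ZZ_{\tilde l}\times\ZZ_{\tilde m}\to\ZZ_l\times\ZZ_m$ takes the terms of
$\tilde A$ bijectively to those of $A$, and the terms of $\tilde B$ bijectively
to those of $B$.
\end{dfn}

The Tanner graph of an $h$-cover is an $h$-sheeted covering of the Tanner graph
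of the base. We always write $k,d$ for the parameters of the base and $k_h,d_h$
for those of the cover, and we only consider bases with $k>0$. We recall the
known bounds and their short proof.

\begin{prop}[{\cite[Section~4]{SRB}}]\label{prp:SRB}
If $h$ is odd then $d_h\le hd$. If $h$ is odd and $k_h=k$, then $d\le d_h$.
\end{prop}
\begin{proof}
The projection $p$ from the cover to the base does not increase weights. The
transfer $\tau$, which replaces a group element by the sum of its preimages,
multiplies weights by $h$. Both preserve cycles and boundaries, and $p\tau$ is
multiplication by $h$. So for odd $h$ the map $\tau$ takes logical cycles to
logical cycles. If also $k_h=k$, then $p$ induces a bijection on cycles modulo
boundaries, and so it too takes logical cycles to logical cycles.
\end{proof}

Our main result says that Proposition~\ref{prp:SRB} is best possible.

\begin{thm}\label{thm:main}
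Fix an integer $h\ge2$ and a real number $C>0$.
\begin{enumerate}
\item There are a connected code of type $(3,3)$ and a connected $h$-cover of it
such that $d>Cd_h$.
\item If $h$ is even, there are a connected code of type $(3,3)$ and a connected
$h$-cover of it such that $k_h=k$ and $d_h>Cd$.
\item If $h$ is even, there are a connected code of type $(2,4)$ and a connected
$h$-cover of it such that $k_h=k$ and $d>Cd_h$.
\end{enumerate}
\end{thm}

The proof is completed at the end of Section~\ref{sec:dimension}. It uses two
general lemmas. The first computes $H(\Gamma)$ in the cases we need.

\begin{lem}\label{lem:ann}
If $B$ is not a zero divisor in $\FF[\Gamma]$, then $(u,v)\mapsto u$ induces an
isomorphism of $H(\Gamma)$ onto the annihilator of $A$ in $\FF[\Gamma]/(B)$. The
same holds with the roles of $(A,u)$ and $(B,v)$ exchanged.
\end{lem}
\begin{proof}
The map is well defined and surjective by the definition of a cycle. If $(u,v)$
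is a cycle with $u=Br$, then $B(v+Ar)=0$, so $v=Ar$.
\end{proof}

The second is a form of the usual argument that a small connected cluster
cannot wind around a torus; see \cite{AGS} for a lattice bound of this kind for
codes of type $(2,2)$.

\begin{lem}\label{lem:lift}
Let $L$ be a subgroup of an abelian group $\Gamma$, fix $A,B\in\FF[\Gamma]$, and
let $T$ be the set of all terms of $A$ and $B$. Suppose that no element of
$L\setminus\{1\}$ is a product of fewer than $\rho$ factors $t't^{-1}$ with
$t,t'\in T$. Then every cycle over $\Gamma/L$ of weight less than $\rho$ is the
image of a cycle over $\Gamma$ of the same weight.
\end{lem}
\begin{proof}
Let $(u,v)$ be a cycle over $\Gamma/L$ of weight $w<\rho$, and let $Z$ be the
disjoint union of the terms of $u$ and the terms of $v$. An \emph{incidence} is
a pair $(g,t)$ in which either $g$ is a term of $u$ and $t$ is a term of $A$, or
$g$ is a term of $v$ and $t$ is a term of $B$. Its \emph{check} is
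$gt\in\Gamma/L$. The equation $Au=Bv$ says that every element of $\Gamma/L$ is
the check of an even number of incidences.

Join two distinct elements of $Z$ if they have incidences with the same check,
and choose a spanning forest of the resulting graph. Lift one vertex of each
tree to $\Gamma$. Moving outwards along the trees, we obtain lifts $\tilde g$ of
all $g\in Z$ such that $\tilde g t=\tilde g't'$ for some $t,t'\in T$ whenever $g$
and $g'$ are adjacent in the forest.

Now let $(g,t)$ and $(g',t')$ be any two incidences with the same check. Then
$g$ and $g'$ are joined in the forest by a path of length at most $w-1$. So
$\tilde gt(\tilde g't')^{-1}$ is an element of $L$ and a product of at most $w$
factors of the stated form, and is therefore trivial. Thus all incidences with a
given check lift to incidences with a common check, and the $\tilde g$ form a
cycle over $\Gamma$.
\end{proof}

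\section{Covers of even degree}\label{sec:even}

\begin{ntn}\label{ntn:even}
Throughout this section $s\ge3$ is an odd integer, $q=2^s$, $N=q^2-1$, and
\[
A=1+x+x^{q+N}y,\qquad B=y+x+x^q.
\]
For $l>q+N$ and $m\ge1$ we write $Q(l,m)$ for $Q(A,B,l,m)$, and $d(l,m)$ for its
distance.
\end{ntn}

Each $Q(l,m)$ has type $(3,3)$. It is connected, because $x$ is a quotient of
terms of $A$ and $yx^{-1}$ is a quotient of terms of $B$. For all $i,j\ge1$, the
code $Q(il,jm)$ is an $ij$-cover of $Q(l,m)$.

\begin{thm}\label{thm:even}
Let $l$ be an odd integer such that $\gcd(l,N)=3$ and $l\ge N(q+N)$.
\begin{enumerate}
\item For every $a\ge0$, the code $Q(l,2^a)$ encodes $4$ qubits.
\item We have $d(l,1)\le3^s+1$.
\item We have $d(l,2)\ge\frac23N$, and $d(l,2^a)\ge(\frac23)^{a+1}N$ for every
$a\ge1$.
\item For every even $h$, we have $d(hl,2)\le2(3^s+1)$.
\end{enumerate}
\end{thm}

We prove the theorem after three lemmas. The first collects some identities in
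$\FF[x]$.

\begin{lem}\label{lem:poly}
Let $f=1+x+x^q$ and $c=1+x+x^2$, and define
\[
E=x^{-1}(1+f^{q-1}),\qquad g=1+x^qE+x^{q+N}.
\]
\begin{enumerate}
\item $E$ is a polynomial of weight at most $3^s-1$, and $fE=1+x^N$.
\item $f$ is squarefree and divisible by $c$.
\item $\gcd(f,g)=c$.
\item If $\gcd(l,N)=3$, then $\gcd(f,1+x^l)=c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The polynomial $f^{q-1}=\prod_{i<s}f^{2^i}$ is a product of $s$ trinomials
and has constant term $1$. This gives the first claim. For the second,
$xfE=f+f^q=x+x^{q^2}$.

(2) The derivative of $f$ is $1$. Since $s$ is odd we have $q\equiv2\pmod3$, so
$f\equiv c$ modulo $1+x^3$.

(3) Modulo $f$ we have $xE\equiv1$, $x^N\equiv1$ and $x^q\equiv1+x$. Hence
\[
xg\equiv x+(1+x)+x(1+x)=c\pmod f,
\]
and $\gcd(f,g)=\gcd(f,c)=c$.

(4) Since $f$ divides $1+x^N$, the polynomial $\gcd(f,1+x^l)$ divides
$1+x^3=(1+x)c$. It is divisible by $c$, and $f(1)\ne0$.
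\end{proof}

For the next two lemmas, fix $m=2^a$ with $a\ge0$. Let
$\Gamma_m=\gen x\times\gen y$, where $x$ has infinite order and $y$ has order
$m$, and write $S_m=\FF[\Gamma_m]$ and $V_m=H(\Gamma_m)$. Note that a Laurent
polynomial in $x$ whose leading coefficient is a power of $y$ is not a zero
divisor in $S_m$.

\begin{lem}\label{lem:module}
With the above notation, the following hold.
\begin{enumerate}
\item $S_m/(B)=\FF[x]/(f^m)$, and in this ring $y=1+f$ and $A=fg$.
\item $\gcd(fg,f^m)=fc^e$ for an integer $e$. If $m=1$ then $e=0$, and if $m\ge2$
then $1\le e\le m-1$.
\item There is an isomorphism $V_m\cong\FF[x]/(fc^e)$ under which the class of a
cycle $(u,v)$ corresponds to the element $\zeta$ satisfying
\[
u=\zeta\cdot f^{m-1}/c^e\quad\text{in }\FF[x]/(f^m).
\]
Under this isomorphism, $1+y$ acts as multiplication by $f$.
\item For any $l$, a cycle over $\Gamma_m$ maps to a boundary over
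$\ZZ_l\times\ZZ_m$ if and only if its class lies in $(1+x^l)V_m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The relation $B=0$ says that $y=1+f$. Since $m$ is a power of $2$, the
relation $y^m=1$ then becomes $f^m=0$, and $x$ is already invertible modulo
$f^m$. By Lemma~\ref{lem:poly}(1),
\[
A=1+x+x^{q+N}(1+f)=f+x^q(1+x^N)+x^{q+N}f=fg.
\]

(2) We have $\gcd(fg,f^m)=f\gcd(g,f^{m-1})$. Now $f$ is squarefree and $c$ is the
only irreducible factor that it shares with $g$.

(3) By Lemma~\ref{lem:ann} and part~(1), $V_m$ is the annihilator of $fg$ in
$\FF[x]/(f^m)$. By part~(2), this is the ideal generated by $f^m/(fc^e)$, which
is isomorphic to $\FF[x]/(fc^e)$.

(4) A cycle $z$ maps to a boundary if and only if $z=(Br,Ar)+(1+x^l)z'$ for some
$r\in S_m$ and $z'\in S_m^2$. In that case $z'$ is a cycle, because $1+x^l$ is
not a zero divisor.
\end{proof}

The weight of a class in $V_m$ is difficult to estimate directly, since one must
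allow for the addition of any boundary. The next lemma embeds $V_m$ in a finite
group algebra, where there is no such freedom, and it increases weights by a
factor which is independent of $s$.

\begin{lem}\label{lem:Phi}
The formula $\Phi_m(u,v)=uB^{m-1}+vA^{m-1}$ induces an injective $S_m$-linear
map
\[
\Phi_m:V_m\to S_m/(1+x^{mN})=\FF[\ZZ_{mN}\times\ZZ_m],
\]
and $|\Phi_m(z)|\le3^a|z|$ for every cycle $z$. If $\zeta\in V_m$ is nonzero and
is annihilated by both $c$ and $1+y$, then $|\Phi_m(\zeta)|=\frac23m^2N$.
\end{lem}
\begin{proof}
Let $D=A^m+B^m$. Since $m$ is a power of $2$ and $y^m=1$, we have
$D=x^{mq}(1+x^{mN})$. The formula takes $(Br,Ar)$ to $Dr$, so $\Phi_m$ is well
defined on $V_m$.

Let $(u,v)$ be a cycle and let $\phi=uB^{m-1}+vA^{m-1}\in S_m$. From $Au=Bv$ we
obtain
\[
B\phi=Du\qquad\text{and}\qquad A\phi=Dv.
\]
If $\phi=Dr$, then we may cancel $D$ to get $(u,v)=(Br,Ar)$. So $\Phi_m$ is
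injective. Each of $A^{m-1}=\prod_{i<a}A^{2^i}$ and $B^{m-1}$ has weight at most
$3^a$, which gives the inequality.

For the last statement, $\Phi_m(\zeta)$ is nonzero and annihilated by $1+y$, so
it has the form $(1+y+\dots+y^{m-1})\sum_iw_ix^i$, where $i$ ranges over
$\ZZ/mN\ZZ$. It is also annihilated by $c$, so $w_i+w_{i-1}+w_{i-2}=0$ for all
$i$. A nonzero sequence with this property is a shift of $1,1,0,1,1,0,\dots$, so
exactly $\frac23mN$ of the $w_i$ are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Since $l$ is odd, $1+x^l$ is squarefree. So Lemma~\ref{lem:poly}(4) gives
$\gcd(fc^e,1+x^l)=c$, and therefore
\begin{equation}\label{eq:cV}
(1+x^l)V_m=cV_m\qquad\text{for every }m=2^a.
\end{equation}

(1) By Lemma~\ref{lem:module}(1) and~(2), the ring
$\FF[\ZZ_l\times\ZZ_m]/(A,B)$ is $\FF[x]/(fc^e,1+x^l)=\FF[x]/(c)$. Now
apply~\eqref{eq:k}.

(2) In $S_1$ we have $B=f$ and $A=f(1+x^qE)$. So
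\begin{equation}\label{eq:z0}
z_0=(1,\,1+x^qE)
\end{equation}
is a cycle, of weight at most $3^s+1$. Its class in $V_1=\FF[x]/(f)$ is $1$,
which does not lie in $cV_1$. By Lemma~\ref{lem:module}(4) and~\eqref{eq:cV}, its
image in $Q(l,1)$ is logical.

(3) Let $m=2^a\ge2$, and consider a logical cycle of $Q(l,m)$. We may assume that
its weight is less than $N$. The exponents of $x$ in the terms of $A$ and $B$
differ by at most $q+N$, and $l\ge N(q+N)$. So Lemma~\ref{lem:lift} applies with
$L=\gen{x^l}$ and $\rho=N$, and our cycle lifts to a cycle $z=(u,v)$ over
$\Gamma_m$ of the same weight. By Lemma~\ref{lem:module}(4) and~\eqref{eq:cV},
its class $\zeta\in\FF[x]/(fc^e)$ is not divisible by $c$.

Let $\zeta'=(1+y)^e\zeta=f^e\zeta$. The polynomial $c$ divides $f^e$ exactly $e$
times and divides $fc^e$ exactly $e+1$ times, so $\zeta'\ne0$. Since $e\ge1$, the
polynomial $cf^e$ is a multiple of $fc^e$. So $\zeta'$ is annihilated by $c$, and
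hence also by $f$, which acts as $1+y$. As $(1+y)^e$ has weight at most $m$,
Lemma~\ref{lem:Phi} gives
\[
\tfrac23m^2N=|\Phi_m(\zeta')|=|(1+y)^e\Phi_m(z)|\le m\,3^a|z|.
\]
That is, $|z|\ge(\frac23)^{a+1}N$.

When $m=2$ we can do better. Here $e=1$, so $u=\zeta f/c$ in $\FF[x]/(f^2)$.
Setting $y=1$ takes $z$ to a cycle $z_1$ over $\Gamma_1$ with $|z_1|\le|z|$. The
class of $z_1$ in $V_1=\FF[x]/(f)$ is $\zeta f/c$, which is nonzero and is
annihilated by $c$. Lemma~\ref{lem:Phi} with $m=1$ now gives
$|z_1|\ge|\Phi_1(z_1)|=\frac23N$.

(4) In $S_2$ we have $(1+y)y=1+y$. So with $z_0$ as in~\eqref{eq:z0}, the
transfer $(1+y)z_0$ is a cycle over $\Gamma_2$ of weight at most $2(3^s+1)$. Its
first coordinate is congruent to $f$ modulo $B$, so its class in
$V_2=\FF[x]/(fc)$ is $c$. Since $3$ divides $l$ and $h$ is even, $c^2$ divides
$1+x^{hl}$. It also divides $fc$, so $c\notin(1+x^{hl})V_2$. By
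Lemma~\ref{lem:module}(4), the image of $(1+y)z_0$ in $Q(hl,2)$ is logical.
\end{proof}

\begin{rmk}
The class $c$ found in part~(4) does lie in $(1+x^l)V_2=cV_2$. So the transfer of
$z_0$ is a boundary in $Q(l,2)$, although the same cycle is logical in
$Q(2l,2)$.
\end{rmk}

\begin{cor}\label{cor:even}
Statements \textup{(1)} and~\textup{(2)} of Theorem~\ref{thm:main} hold for every
even $h$.
\end{cor}
\begin{proof}
Write $h=2^ah'$ with $h'$ odd, and let $s$ be a prime greater than both $h$ and
$3$. If $p\ne3$ is a prime factor of $N=4^s-1$, then $4$ has order $s$ modulo
$p$, so $p>s>h'$. Also $9$ does not divide $N$, because $4$ has order $3$ modulo
$9$. Let $l=3l'$, where $l'$ is a prime greater than $N(q+N)$. Then both $l$ and
$h'l$ satisfy the hypotheses of Theorem~\ref{thm:even}.

The code $Q(hl,2)$ is an $h$-cover of $Q(l,2)$, and $Q(h'l,2^a)$ is an $h$-cover
of $Q(l,1)$. The last two codes both encode $4$ qubits. Moreover
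\[
\frac{d(l,2)}{d(hl,2)}\ge\frac{4^s-1}{3(3^s+1)}
\qquad\text{and}\qquad
\frac{d(h'l,2^a)}{d(l,1)}\ge\Big(\frac23\Big)^{a+1}\,\frac{4^s-1}{3^s+1}.
\]
Both right-hand sides tend to infinity with $s$.
\end{proof}

\begin{rmk}
Nothing depends on allowing a trivial cyclic factor in the base. By the Chinese
remainder theorem, the cover $Q(h'l,2^a)$ of $Q(l,1)$ can be rewritten as a cover
of a code on $\ZZ_3\times\ZZ_{l'}$ by a code on $\ZZ_{3h}\times\ZZ_{l'}$.
\end{rmk}

\section{Covers of odd degree}\label{sec:odd}

When $h$ is odd, Proposition~\ref{prp:SRB} shows that the distance can only drop
if the cover has more logical qubits than the base. We arrange that a fixed
cycle of weight $6$ is a boundary in the base, but is detected by a character
which exists only on the larger group.

\begin{thm}\label{thm:odd}
Let $h\ge3$ be odd. There is an odd multiple $\nu$ of $h$ with the following
property. For every $j\ge1$ there is a connected code of type $(3,3)$ and length
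$6\cdot4^j\nu/h$, with $k>0$ and $d\ge2^j$, which has a connected $h$-cover with
$d_h\le6$.
\end{thm}
\begin{proof}
Let $K$ be an algebraic closure of $\FF$, and let $\xi\in K^\times$ have order
$h$. The group generated by $\xi$ and $1+\xi$ is cyclic. Let $\theta$ be a
generator and let $\nu$ be its order, which is an odd multiple of $h$. Write
$\xi=\theta^a$ and $1+\xi=\theta^b$, and note that $\nu/h$ divides $a$.

Let $\alpha,\beta,X,Y$ have orders $3,\nu,2^j,2^j$ respectively, and let
\[
\tilde G=\gen\alpha\times\gen\beta\times\gen X\times\gen Y,\qquad
G=\tilde G/\gen{\beta^{\nu/h}}.
\]
With $x=\alpha X$ and $y=\beta Y$, the quotient map is the standard one from
$\ZZ_{3\cdot2^j}\times\ZZ_{2^j\nu}$ to $\ZZ_{3\cdot2^j}\times\ZZ_{2^j\nu/h}$.
Define
\[
A=1+\alpha\beta^aX+\alpha^2\beta^bY,\qquad
B=1+\alpha^2\beta^aX+\alpha\beta^bY.
\]
These have weight $3$ over both groups, so the code over $\tilde G$ is an
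$h$-cover of the code over $G$. The group generated by their terms contains
$\alpha$, and hence $\beta^aX$ and $\beta^bY$. Since $\nu$ is odd it contains
$X,Y,\beta^a$ and $\beta^b$, and so it contains $\beta$ by the choice of
$\theta$. Thus both codes are connected. If $\omega\in K^\times$ has order $3$,
the character of $G$ which takes $\alpha$ to $\omega$ and $\beta,X,Y$ to $1$
annihilates $A$ and $B$. So $k>0$.

We first consider the cover. Let $\varepsilon=1+\alpha+\alpha^2$. Then
$\varepsilon A=\varepsilon B$, so $(\varepsilon,\varepsilon)$ is a cycle of
weight $6$. The character of $\tilde G$ which takes $\beta$ to $\theta$ and
$\alpha,X,Y$ to $1$ takes both $A$ and $B$ to $1+\xi+(1+\xi)=0$, and it takes
$\varepsilon$ to $1$. So $(\varepsilon,\varepsilon)$ is not a boundary, and
$d_h\le6$.

Now consider the base, in which $\beta^a=1$. Let $P$ be the subgroup of $G$
generated by $\alpha$ and $\beta$. Let $\Gamma=P\times\gen X\times\gen Y$, where
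$X$ and $Y$ now have infinite order, so that $G=\Gamma/\gen{X^{2^j},Y^{2^j}}$.
The exponents of $X$ and of $Y$ in the terms of $A$ and $B$ are $0$ or $1$, so
Lemma~\ref{lem:lift} applies with $\rho=2^j$. To prove that $d\ge2^j$, it
therefore suffices to show that every cycle over $\Gamma$ maps to a boundary
over $G$.

Being a boundary is a linear condition, so we may extend scalars to $K$. Since
$|P|$ is odd, $K[\Gamma]$ is a product of copies of $K[X^{\pm1},Y^{\pm1}]$
indexed by the characters $\chi$ of $P$, and we may treat each factor
separately. Put $\lambda=\chi(\alpha)$ and $\kappa=\chi(\beta)^b$. The
corresponding components of $A$ and $B$ are
\[
A_\chi=1+\lambda X+\lambda^2\kappa Y,\qquad
B_\chi=1+\lambda^2X+\lambda\kappa Y.
\]
If $\lambda\ne1$, these are non-associate irreducible elements of a unique
factorisation domain, so every solution of $A_\chi u=B_\chi v$ is a multiple of
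$(B_\chi,A_\chi)$. If $\lambda=1$, then $A_\chi$ takes the nonzero value $\kappa$
at $X=Y=1$. It is therefore a unit in the local ring
$K[X,Y]/(X^{2^j}+1,Y^{2^j}+1)$, which is the corresponding factor of $K[G]$.
There every cycle $(u,v)$ is equal to the boundary
$A_\chi^{-1}v\cdot(B_\chi,A_\chi)$.
\end{proof}

\section{Covers which preserve the dimension}\label{sec:dimension}

In view of Proposition~\ref{prp:SRB}, one might hope that $d\le d_h$ whenever
$k_h=k$. We now show that this fails for every even $h$, using checks of weight
six. The same setting gives covers in which the distance jumps from at most $3$
to at least the order of $\sqrt n$. So there is no upper bound for $d_h$ in terms
of $d$, $h$ and the check weight.

\begin{thm}\label{thm:24}
Let $h$ be even, let $r\ge3$ be coprime to $h$, and write $t=x^r$. For each of
the following pairs, $Q(A,B,r^2,1)$ is a connected code of type $(2,4)$, the code
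$Q(A,B,r^2,h)$ is a connected $h$-cover of it, and $k=k_h=2$.
\begin{enumerate}
\item If $A=1+xy$ and $B=1+x+t+xt$, then $d\le3$ and $d_h\ge r$.
\item If $A=1+x^2$ and $B=y+x+t+xt$, then $d\ge r/2$ and $d_h\le3h$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $G=\ZZ_{r^2}$ and $\tilde G=\ZZ_{r^2}\times\ZZ_h$. In case~(1), the element
$xy$ generates $\tilde G$, so the quotient by $A$ is $\FF$, and $B$ vanishes
there. In case~(2), the element $x^2$ generates $\gen x$ because $r$ is odd, so
the quotient by $A$ is obtained by setting $x=1$, and $B$ then becomes $1+y$. The
assertions about connectedness and dimension follow.

Let $\Gamma_0$ be the free abelian group on two generators $x$ and $t$, let
$\Gamma=\Gamma_0\times\ZZ_h$, and let $L=\gen{tx^{-r},t^r}$. Then $G=\Gamma_0/L$
and $\tilde G=\Gamma/L$. If $x^it^j$ is a nontrivial element of $L$, then $r$
divides $i$, and if $i=0$ then $r$ divides $j$. So $|i|\ge r$ or $|j|\ge r$.
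Hence Lemma~\ref{lem:lift} applies with $\rho=r$ in case~(1), and with $\rho=r/2$
in case~(2). We write $\sigma=1+y+\dots+y^{h-1}$.

(1) Over $G$ the pair $(1+t,1)$ is a cycle. It is logical, because the second
coordinate of a boundary has even weight. So $d\le3$.

For the cover, it suffices to show that every cycle over $\Gamma$ maps to a
boundary over $\tilde G$. The element $A$ is not a zero divisor in $\FF[\Gamma]$.
In $\FF[\Gamma]/(A)=\FF[\gen t\times\ZZ_h]$ we have $B=(1+y^{-1})(1+t)$, whose
annihilator is generated by $\sigma$. So by Lemma~\ref{lem:ann}, the module
$H(\Gamma)$ is generated by the cycle $(\sigma(1+t),\sigma)$.

In $\FF[\tilde G]$ the ideal $(A)$ consists of all elements of even weight. Since
$h$ is even, $\sigma=Aw$ for some $w$. Then
\[
A\big(\sigma+(1+x)w\big)=(1+x)\sigma+(1+x)\sigma=0.
\]
So $\sigma+(1+x)w$ is invariant under $xy$, and hence under all of $\tilde G$.
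Multiplying it by $1+t$ gives $\sigma(1+t)=Bw$. Thus
$(\sigma(1+t),\sigma)=(Bw,Aw)$ is a boundary.

(2) Over $\Gamma_0$ we have $A=(1+x)^2$ and $B=(1+x)(1+t)$, so every cycle is a
multiple of $(1+t,1+x)$. Since $x^2$ generates $G$, there is $w\in\FF[G]$ with
$1+x=Aw$. Writing $1+t=(1+x)p$ in $\FF[G]$, we get $Bw=pAw=1+t$. So every cycle
over $\Gamma_0$ maps to a boundary over $G$, and $d\ge r/2$.

Over $\tilde G$ we have $B^2=(1+y^2)+A(1+t^2)$. The element
$\sigma'=1+y^2+\dots+y^{h-2}$ annihilates $1+y^2$, so
$(\sigma'(1+t^2),\sigma'B)$ is a cycle, of weight at most $3h$. Setting $x=1$
takes its second coordinate to $\sigma'(1+y)=\sigma\ne0$, but takes the second
coordinate of every boundary to $0$. So this cycle is logical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For even $h$, statements (1) and~(2) are Corollary~\ref{cor:even}. For odd $h$,
statement~(1) follows from Theorem~\ref{thm:odd} on taking $2^j>6C$.
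Statement~(3) follows from Theorem~\ref{thm:24}(2) on taking $r>6hC$.
\end{proof}

\begin{rmk}
We do not know whether type $(2,4)$ can be replaced by type $(3,3)$ in
Theorem~\ref{thm:main}(3). This does not affect the status of~\eqref{eq:conj},
both halves of which fail in type $(3,3)$ by Theorem~\ref{thm:main}(1) and~(2).
\end{rmk}

\section{Examples}\label{sec:examples}

\subsection{A tower of two double covers}

\begin{example}
Take $s=5$ in Notation~\ref{ntn:even}, so that $N=1023$ and
\[
A=1+x+x^{1055}y,\qquad B=y+x+x^{32}.
\]
The integer $l=3^{13}$ is odd, satisfies $\gcd(l,1023)=3$, and exceeds
$1023\cdot1055$. In the sequence $Q(l,1)$, $Q(l,2)$, $Q(2l,2)$, each code is a
double cover of the one before it. Theorem~\ref{thm:even} gives
\[
d(l,1)\le244,\qquad d(l,2)\ge682,\qquad d(2l,2)\le488.
\]
So the first cover violates the upper bound in~\eqref{eq:conj}, and the second
violates the lower bound. We have made no attempt to minimise $l$.
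\end{example}

\subsection{A short triple cover}

\begin{example}
Take $h=3$ and $j=3$ in the proof of Theorem~\ref{thm:odd}. We may choose
$\theta=\xi=\omega$, so that $\nu=3$, $a=1$ and $b=2$. Then $\alpha=x^{16}$,
$X=x^9$, $\beta=y^{16}$ and $Y=y^9$. The base is
\[
Q(1+x+x^8y,\ 1+x^{17}+x^{16}y,\ 24,\ 8),
\]
which has length $384$ and distance at least $8$. Its triple cover
\[
Q(1+xy^{16}+x^8y^{17},\ 1+x^{17}y^{16}+x^{16}y^{17},\ 24,\ 24)
\]
has the logical cycle $(1+x^8+x^{16},\,1+x^8+x^{16})$, of weight $6$.
\end{example}

\end{document}
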